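\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\bnk}{{\mathcal B}_{n,k}}
\newcommand{\vnk}{V_{n,k}}
\newcommand{\pnkj}{\Phi(n,k,j)}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lcm}{lcm}

\title{Exact expansions of spherical functions in the canonical basis of $k$-roots}
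\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green proved that the spherical functions of the Gelfand pair $(S_n,S_k\times S_{n-k})$ have nonnegative coefficients in his canonical basis of $k$-roots, and gave a factorial bound for the denominators. For all values of the parameters, we give a subtraction-free formula for the coefficients, determine which of them are zero, and find their least common denominator, which is always less than $3^n$. The positivity and the description of the support hold for the isotypic components of every dominant vector. We also characterize the monomials that are positive in this basis, answering a question of Green. Finally, for an arbitrary standard parabolic subgroup of a Weyl group, we show that a spherical function is positive in the dual Kazhdan--Lusztig basis if and only if its character is special.
\end{abstract}

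\maketitle

\section{Introduction}

Let $0\le k\le n/2$, and let $K=S_k\times S_{n-k}$. The real-valued functions on $S_n/K$ may be identified with the space $\vnk$ spanned by the monomials $x_I=\prod_{i\in I}x_i$, where $I$ runs over the $k$-subsets of $\{1,\dots,n\}$. The identity coset corresponds to $x_1\cdots x_k$. By Young's rule we have
$$\vnk=V_0\oplus V_1\oplus\cdots\oplus V_k,$$
where $V_j$ is irreducible with character $\chi^{(n-j,j)}$. The \emph{spherical function} $\pnkj$ is the unique $K$-fixed element of $V_j$ in which $x_1\cdots x_k$ has coefficient $1$.

Green \cite{green} constructed a basis $\bnk$ of $\vnk$ that generalizes the simple roots of type $D_n$. Its elements are products of $k$ factors $x_p\pm x_q$. Call a vector \emph{$\bnk$-positive} if its coefficients in this basis are nonnegative. Green's main result \cite[Theorem 4.5]{green} writes $\pnkj$ as a double symmetrization of one such product, and deduces that $\pnkj$ is $\bnk$-positive with coefficients in $\frac1N\Z$, where
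$$N=\frac{k!\,(n-k)!}{(k-j)!\,(n-2k)!}.$$
For example, when $n=4$ and $k=2$ the basis has six elements, and we have
\begin{align*}
\Phi(4,2,0)&=\tfrac32(x_1+x_2)(x_3+x_4)+\tfrac12(x_1-x_2)(x_3-x_4)+(x_1-x_4)(x_2-x_3),\\
\Phi(4,2,1)&=\tfrac12(x_1-x_2)(x_3+x_4)+\tfrac12(x_1+x_2)(x_3-x_4)+(x_1+x_4)(x_2-x_3),\\
\Phi(4,2,2)&=\tfrac12(x_1-x_2)(x_3-x_4)+(x_1-x_4)(x_2-x_3).
\end{align*}
Each expansion omits some basis elements, and each has denominator $2$, whereas the values of $N$ are $2$, $4$ and $4$.

Our aim is to determine these expansions exactly. Theorem \ref{thm:main} shows that $b\in\bnk$ occurs in $\pnkj$ if and only if the number of factors $x_p-x_q$ in $b$ is at least $j$ and, in the case $n=2k$, has the same parity as $j$. It also expresses each coefficient as a sum of explicit nonnegative terms, and computes the least common denominator of the coefficients. This denominator grows at most exponentially in $n$. For instance, for $\Phi(20,10,10)$ it is $2520$, while $N=(10!)^2$. The statements about positivity and support depend only on the fact that $x_1\cdots x_k$ has nonnegative inner product with every element of $\bnk$, and Theorem \ref{thm:dominant} proves them for all vectors with this property.

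Apart from \cite{green}, the closest earlier work concerns the Temperley--Lieb algebra. When $n=2k=2j$, the coefficients of $\pnkj$ are, up to sign, those of the Jones--Wenzl projector at $q=1$. Formulas for these are given in \cite{morrison,shigechi,baine}, and their nonvanishing is a result of Ocneanu that is reproved in \cite{bc}. The operators $T_r$ of Section \ref{sec:young} are modelled on the recursion for this projector in \cite{fk,morrison}. We apply them to Young's orthogonal basis of $\vnk$, whose explicit form is due to Srinivasan \cite{srinivasan} and Filmus \cite{filmus}. Orthogonal bases of irreducible modules are compared with diagram bases in \cite{kkp}, and with Kazhdan--Lusztig cones in \cite{gw}. To treat all $n$, $k$ and $j$, we must also control the factors $x_p+x_q$, and this is done in Section \ref{sec:kroots}.

The main results are proved in Section \ref{sec:main}. That section ends with Theorem \ref{thm:monomial}, which answers the question about positive monomials in \cite[Remark 4.9]{green}. Section \ref{sec:other} addresses the question of analogues for other pairs, raised in \cite[\S5.1]{green}. There we deduce from theorems of Lusztig \cite{lusztig} and of Kildetoft and Mazorchuk \cite{km} a necessary and sufficient condition for positivity in the dual Kazhdan--Lusztig basis. It applies to every standard parabolic subgroup of a Weyl group, and it is always satisfied for Young subgroups.

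\section{$k$-roots}\label{sec:kroots}

We write $[s,n]=\{s,\dots,n\}$ and $(c)_i=c(c-1)\cdots(c-i+1)$, and we denote the $t$-th elementary symmetric polynomial by $e_t$. We give $\vnk$ the inner product for which the monomials are orthonormal, and we let $E_j$ be the orthogonal projection onto $V_j$.

\begin{defn}[{\cite[\S2]{green}}]
A \emph{positive $k$-root} is a product of $k$ factors $x_p\pm x_q$, where $p<q$ and the pairs $\{p,q\}\subseteq[1,n]$ are disjoint. The factor $x_p+x_q$ is \emph{symmetric} and the factor $x_p-x_q$ is \emph{antisymmetric}. We say that either factor \emph{covers} the indices strictly between $p$ and $q$. An index that belongs to no factor is \emph{unused}. The set $\bnk$ consists of the positive $k$-roots such that
\begin{itemize}
\item[(B1)] no factor covers exactly one index of another factor;
\item[(B2)] no factor covers both indices of a symmetric factor;
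\item[(B3)] no factor covers an unused index;
\item[(B4)] no unused index is larger than both indices of a symmetric factor.
\end{itemize}
\end{defn}

We set $\B_{n,0}=\{1\}$ for all $n\ge0$, and $\B_n=\bigcup_k\bnk$. For $b\in\B_n$, let $R(b)$ be the set of larger indices of the antisymmetric factors of $b$, and let $a(b)=|R(b)|$. The \emph{support} of a vector is the set of elements of $\bnk$ that occur in it with nonzero coefficient. This makes sense by the following result.

\begin{theorem}[{Green \cite[Theorem 3.10]{green}}]\label{thm:green}
The set $\bnk$ is a basis of $\vnk$, and every positive $k$-root is $\bnk$-positive. The map $b\mapsto R(b)$ is injective on $\bnk$.
\end{theorem}

We first identify the lattice spanned by $\bnk$. Let $d=\sum_i\partial/\partial x_i$, as in \cite[\S5.3]{green}, and let $d_t=d^t/(2^t\,t!)$.

\begin{lemma}\label{lem:lattice}
A vector $f\in\vnk$ is an integer linear combination of $\bnk$ if and only if $d_tf\in\Z[x_1,\dots,x_n]$ for all $t\ge0$.
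\end{lemma}

\begin{proof}
Taylor's formula gives $\sum_t z^td_tf=f(x_1+z/2,\dots,x_n+z/2)$. This substitution fixes each antisymmetric factor and adds $z$ to each symmetric factor, so the condition is necessary.

Suppose that $f=\sum c_bb$ satisfies the condition but that some $c_b$ is not an integer. After subtracting the terms with integer coefficients, we may assume that no nonzero $c_b$ is an integer. Let $t$ be the largest number of symmetric factors in an element of the support of $f$. Then $d_tf=\sum c_bb^\circ$, where $b$ runs over the elements of the support with $t$ symmetric factors, and $b^\circ$ is the product of the antisymmetric factors of $b$.

Each $b^\circ$ is the sum of $\pm x_{R(b)}$ and of terms whose indices have a strictly smaller sum. Among these $b$, choose one for which the sum of the elements of $R(b)$ is maximal. Since $R$ is injective, the coefficient of $x_{R(b)}$ in $d_tf$ is $\pm c_b$. This is a contradiction.
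\end{proof}

Next we expand $\Phi(n,k,0)=e_k(x_1,\dots,x_n)$, by introducing the variables one at a time from the right. The resulting rule is in the spirit of the rule of Lascoux and Sch\"utzenberger for Grassmannian Kazhdan--Lusztig polynomials \cite{ls}.

\begin{defn}\label{def:history}
A \emph{history} of $b\in\B_n$ is a sequence $1=\be_{n+1},\be_n,\dots,\be_1=b$ in $\B_n$ such that each $\be_s$ involves only $x_s,\dots,x_n$, and either $\be_s=\be_{s+1}$ or $\be_s=(x_p\pm x_q)\be_{s+1}$ for some $p<q$. In the first case, step $s$ has weight $1$. In the second case, it has weight
$$\begin{cases}
1&\text{if $\be_s$ has an unused index larger than $q$,}\\
1/2&\text{if $\be_s$ has unused indices in $[s,n]$, but none larger than $q$,}\\
\big(1+(-1)^{a(\be_s)}\big)/2&\text{if $\be_s$ has no unused index in $[s,n]$.}
\end{cases}$$
The weight of a history is the product of the weights of its steps. We define $\eps(b)$ to be the sum of the weights of the histories of $b$.
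\end{defn}

\begin{prop}\label{prop:ek}
We have $e_k(x_1,\dots,x_n)=\sum_{b\in\bnk}\eps(b)\,b$. The coefficient $\eps(b)$ is zero if $n=2k$ and $a(b)$ is odd, and is strictly positive otherwise.
\end{prop}

\begin{proof}
We prove by descending induction on $s$ that if $2t\le n-s+1$, then $e_t(x_s,\dots,x_n)$ is the weighted sum of the last terms of the partial histories $\be_{n+1},\dots,\be_s$ with $\deg\be_s=t$. This is clear if $t=0$, so assume $t\ge1$.

Let $\be\in\B_{n,t-1}$ involve only $x_{s+1},\dots,x_n$, and let $s=u_0<u_1<\dots<u_g$ be its unused indices in $[s,n]$. Here $g=n-s-2t+2\ge1$, and we have
\begin{equation}\label{eq:grow}
x_s\be=\sum_{i=1}^{g-1}(x_{u_{i-1}}-x_{u_i})\be+\tfrac12(x_{u_{g-1}}-x_{u_g})\be+\tfrac12(x_{u_{g-1}}+x_{u_g})\be.
\end{equation}
No factor of $\be$ covers any $u_i$, and all symmetric factors of $\be$ lie to the right of $u_g$. Hence a new factor on two of the $u_i$ cannot violate (B1) or (B2). It satisfies (B3) and (B4) precisely when its indices are consecutive among the $u_i$, and are $u_{g-1}$ and $u_g$ if it is symmetric. The products in \eqref{eq:grow} are therefore exactly the possibilities for $\be_s\ne\be_{s+1}$ when $\be_{s+1}=\be$.

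If $2t<n-s+1$, then $g\ge2$ and the coefficients in \eqref{eq:grow} are the weights of Definition \ref{def:history}. The inductive step follows from
$$e_t(x_s,\dots,x_n)=e_t(x_{s+1},\dots,x_n)+x_se_{t-1}(x_{s+1},\dots,x_n).$$
If $2t=n-s+1$, then $g=1$ and $\be_s=\be_{s+1}$ is impossible. Let $\omega$ be the linear map $x_I\mapsto x_{[s,n]\setminus I}$. Then
$$e_t(x_s,\dots,x_n)=(1+\omega)\big(x_se_{t-1}(x_{s+1},\dots,x_n)\big).$$
If $\be_s$ uses every index in $[s,n]$, then $\omega$ exchanges the two variables in each of its factors, so $\omega\be_s=(-1)^{a(\be_s)}\be_s$. Together with \eqref{eq:grow}, this gives the third weight in Definition \ref{def:history} and completes the induction.

If $n=2k$ and $a(b)$ is odd, then step $1$ of every history of $b$ has weight zero. Suppose that we are not in this case. Deleting the factor that contains the smallest used index from an element of $\B_n$ gives an element of $\B_n$: condition (B1) for the old product gives (B3) for the two freed indices, and (B2) gives (B4). Making this deletion at each of the steps $1,\dots,k$ produces a history of $b$. For $2\le s\le k$, the product $\be_s$ uses $2(k-s+1)<n-s+1$ indices, so step $s$ has positive weight. Step $1$ has positive weight by assumption, and hence $\eps(b)>0$.
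\end{proof}

\begin{exa}\label{exa:three}
For $n=3$ and $k=1$, the proposition reads
$$x_1+x_2+x_3=(x_1-x_2)+\tfrac12(x_2-x_3)+\tfrac32(x_2+x_3).$$
The factor $x_2\pm x_3$ may be introduced at step $1$ with weight $1/2$, or at step $2$ with weight $(1\pm1)/2$.
\end{exa}

\section{Young's orthogonal basis}\label{sec:young}

In this section we expand an orthogonal basis of each $V_j$ in terms of $\bnk$. For $f\in V_{n-2,k-1}$, let $f^{p,q}$ be the result of evaluating $f$ at the list $x_1,\dots,x_n$ with $x_p$ and $x_q$ omitted.

\begin{defn}
For $1\le i,r<n$, we define linear maps $V_{n-2,k-1}\to\vnk$ by
$$\iota_if=(x_i-x_{i+1})f^{i,i+1}\qquad\text{and}\qquad T_r=\sum_{i=1}^r i\,\iota_i.$$
\end{defn}

Inserting or deleting an antisymmetric factor on two adjacent indices, together with the indices themselves, does not affect (B1)--(B4). Thus $\iota_i$ restricts to a bijection from $\B_{n-2,k-1}$ to the set of elements of $\bnk$ that have $x_i-x_{i+1}$ as a factor.

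\begin{lemma}\label{lem:T}
Suppose that $f\in V_{n-2,k-1}$ is symmetric in its first $r-1$ variables.
\begin{itemize}
\item[{\rm(i)}] We have $T_rf=\sum_{p=1}^r(x_p-x_{r+1})f^{p,r+1}$. In particular, $T_rf$ is symmetric in $x_1,\dots,x_r$.
\item[{\rm(ii)}] If $r'\le r$ and $f'\in V_{n-2,k-1}$, then $\ip{T_{r'}f'}{T_rf}=\delta_{r,r'}\,r(r+1)\ip{f'}{f}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p<r$. By the symmetry of $f$, there are polynomials $F$ and $G$ not involving $x_p$, $x_{p+1}$ or $x_{r+1}$ such that
$$f^{p,r+1}=F+x_{p+1}G,\qquad f^{p,p+1}=F+x_{r+1}G,\qquad f^{p+1,r+1}=F+x_pG.$$
Expanding both sides shows that
$$(x_p-x_{r+1})f^{p,r+1}=\iota_pf+(x_{p+1}-x_{r+1})f^{p+1,r+1}.$$
Hence $(x_p-x_{r+1})f^{p,r+1}=\sum_{i=p}^r\iota_if$ for all $p\le r$, and summing over $p$ proves (i).

The adjoint $\iota_i^*$ sends $g_0+x_ig_1+x_{i+1}g_2+x_ix_{i+1}g_3$ to $g_1-g_2$, where $g_0,\dots,g_3$ are polynomials in the other variables, which are then renumbered. By (i), we have $\iota_i^*T_rf=0$ for $i<r$. Now apply $\iota_r^*$ to the sum in (i). The term $p=r$ contributes $2f$. For $p<r$, write $f^{p,r+1}=F'+x_rG'$ with $F'$ and $G'$ not involving $x_r$. For this term we have $g_1-g_2=x_pG'+F'=f^{r,r+1}$, so it contributes $f$. Thus $\iota_r^*T_rf=(r+1)f$, which proves (ii).
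\end{proof}

\begin{defn}\label{def:Y}
Let $0\le j\le k$. A set $Q=\{q_1<\dots<q_j\}\subseteq[1,n]$ is \emph{admissible} if the integers $r_s=q_s-2s+1$ are all positive. In this case, we define
$$Y_Q=T_{r_1}T_{r_2}\cdots T_{r_j}\,e_{k-j}(x_1,\dots,x_{n-2j})\in\vnk.$$
\end{defn}

The proof of the next result identifies the $Y_Q$ with the vectors of Filmus, whose orthogonality and norms are given in \cite[Theorem 4.1]{filmus}. We include the argument because it is immediate from Lemma \ref{lem:T}.

\begin{prop}\label{prop:orth}
The vectors $Y_Q$, for $Q$ admissible of size $j$, form an orthogonal basis of $V_j$, and
$$\ip{Y_Q}{Y_Q}=\binom{n-2j}{k-j}\prod_{s=1}^jr_s(r_s+1).$$
\end{prop}

\begin{proof}
Since $r_{s+1}\ge r_s-1$, Lemma \ref{lem:T}(i) shows inductively that each $T_{r_s}$ in Definition \ref{def:Y} is applied to a polynomial that is symmetric in its first $r_s-1$ variables. Repeated use of Lemma \ref{lem:T}(ii) gives the orthogonality and the norms. Repeated use of Lemma \ref{lem:T}(i) gives
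\begin{equation}\label{eq:filmus}
Y_Q=\sum_{(p_1,\dots,p_j)}\ \prod_{s=1}^j(x_{p_s}-x_{q_s})\cdot e_{k-j}(\text{the other $n-2j$ variables}),
\end{equation}
where the $p_s$ are distinct elements of $[1,n]\setminus Q$ with $p_s<q_s$.

Each summand is the image of the polytabloid $\prod_s(x_{p_s}-x_{q_s})$ under the $S_n$-equivariant map
\begin{equation}\label{eq:up}
V_{n,j}\to\vnk,\qquad x_J\mapsto\sum_{I\supseteq J}x_I.
\end{equation}
The polytabloids span the Specht module with character $\chi^{(n-j,j)}$, so $Y_Q\in V_j$. Finally, the admissible sets of size $j$ are the second rows of the standard tableaux of shape $(n-j,j)$, so there are $\dim V_j$ of them.
\end{proof}

\begin{defn}\label{def:sigma}
Let $\Sigma_j$ be the set of $b\in\bnk$ such that $a(b)\ge j$ and, if $n=2k$, also $a(b)\equiv j\pmod 2$.
\end{defn}

\begin{prop}\label{prop:Ypos}
Let $Q$ be admissible of size $j$.
\begin{itemize}
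\item[{\rm(i)}] The coefficient of $b\in\bnk$ in $Y_Q$ is $\sum i_1\cdots i_j\,\eps(b')$, summed over the expressions $b=\iota_{i_1}\cdots\iota_{i_j}b'$ with $1\le i_s\le r_s$ and $b'\in\B_{n-2j,k-j}$.
\item[{\rm(ii)}] The vector $Y_Q$ is $\bnk$-positive, and its support is contained in $\Sigma_j$.
\item[{\rm(iii)}] For $Q_0=[n-j+1,n]$, the support of $Y_{Q_0}$ is equal to $\Sigma_j$.
\end{itemize}
\end{prop}

\begin{proof}
Part (i) follows from Proposition \ref{prop:ek}, because each $\iota_i$ sends basis elements to basis elements. In every term we have $a(b')=a(b)-j$, so the same proposition gives (ii).

For $Q_0$ we have $r_s=n-j-s+1$. Let $b\in\Sigma_j$, and suppose that $j\ge1$. Let $q=\min R(b)$. By (B1)--(B3), any index covered by the factor ending at $q$ would belong to an antisymmetric factor ending before $q$. This factor is therefore $x_{q-1}-x_q$. Since $|R(b)|\ge j$, we have $q-1\le n-j=r_1$. Thus $b=\iota_{i_1}b_1$ with $i_1\le r_1$ and $b_1\in\B_{n-2,k-1}$. Repeating the argument with $(n-2,j-1)$ in place of $(n,j)$, and so on, gives an expression for $b$ as in (i). We have $\eps(b')>0$ by Proposition \ref{prop:ek}, which also covers the case $j=0$. This proves (iii).
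\end{proof}

\section{Main results}\label{sec:main}

By analogy with root systems, we call $v\in\vnk$ \emph{dominant} if $\ip vb\ge0$ for all $b\in\bnk$. The dominant vectors form a simplicial cone of full dimension.

\begin{exa}\label{exa:dominant}
Let $z_1\ge\dots\ge z_{n-1}\ge|z_n|$ be real numbers, and let $v=\sum_I\big(\prod_{i\in I}z_i\big)x_I$. Then $\ip vb=b(z_1,\dots,z_n)\ge0$, so $v$ is dominant. Taking $k$ ones followed by $n-k$ zeros shows that $x_1\cdots x_k$ is dominant.
\end{exa}

\begin{theorem}\label{thm:dominant}
Let $v\in\vnk$ be dominant, and let $0\le j\le k$. Then $E_jv$ is $\bnk$-positive. If $E_jv\ne0$, then its support is exactly $\Sigma_j$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:orth}, we have
\begin{equation}\label{eq:proj}
E_jv=\sum_{Q}\frac{\ip v{Y_Q}}{\ip{Y_Q}{Y_Q}}\,Y_Q,
\end{equation}
where $Q$ runs over the admissible sets of size $j$. Each $Y_Q$ is $\bnk$-positive, so $\ip v{Y_Q}\ge0$. Hence $E_jv$ is $\bnk$-positive, with support contained in $\Sigma_j$.

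If $E_jv\ne0$, then $\ip v{Y_Q}>0$ for some $Q$. By Proposition \ref{prop:Ypos}, the vector $Y_{Q_0}-\lambda Y_Q$ is $\bnk$-positive for small $\lambda>0$. Thus $\ip v{Y_{Q_0}}\ge\lambda\ip v{Y_Q}>0$, and the term of \eqref{eq:proj} indexed by $Q_0$ already has support $\Sigma_j$.
\end{proof}

We can now describe the expansions of the spherical functions.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0\le j\le k\le n/2$, and write $\pnkj=\sum_{b\in\bnk}c_b\,b$.
\begin{itemize}
\item[{\rm(i)}] We have $c_b>0$ if $a(b)\ge j$ and either $n>2k$ or $a(b)\equiv j\pmod2$. Otherwise, $c_b=0$.
\item[{\rm(ii)}] We have
$$c_b=\frac{j!\,(n-j+1)_j}{(n-k)_j}\sum_{k<q_1<\dots<q_j\le n}\ \ \sum_{b=\iota_{i_1}\cdots\iota_{i_j}b'}\eps(b')\prod_{s=1}^j\frac{i_s}{r_s(r_s+1)},$$
where $r_s=q_s-2s+1$, and the inner sum is over the expressions with $1\le i_s\le r_s$ and $b'\in\B_{n-2j,k-j}$.
\item[{\rm(iii)}] The least common denominator $D(n,k,j)$ of the $c_b$ is equal to the least common denominator of the numbers
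$$\rho(i,t)=\frac{\binom{n-k-j+t}{t}\binom{k-t-i}{j-i}\binom{n+1-j}{i}}{2^t\binom kj\binom{n-k}{i}}\qquad(0\le i\le j,\ \ 0\le t\le k-j).$$
\end{itemize}
\end{theorem}

\begin{proof}
Let $u=x_1\cdots x_k$ and $m=n-k$. The projection $E_j$ commutes with $S_n$, which is transitive on the monomials. Its diagonal entries are therefore equal, and $\ip{E_ju}u=\dim V_j/\binom nk$. Since $E_ju$ is fixed by $K$, we have
$$\pnkj=\frac{\binom nk}{\dim V_j}\,E_ju.$$
Part (i) now follows from Theorem \ref{thm:dominant} and Example \ref{exa:dominant}.

The coefficient of $u$ in a summand of \eqref{eq:filmus} is $1$ if $p_s\le k<q_s$ for all $s$, and is $0$ otherwise. Hence $\ip u{Y_Q}$ is $(k)_j$ if $Q\subseteq[k+1,n]$, and is $0$ otherwise. Every $j$-subset of $[k+1,n]$ is admissible, because $q_s\ge k+s\ge2s$. We also have
$$\dim V_j=\frac{n!\,(n-2j+1)}{j!\,(n-j+1)!},\qquad\text{so that}\qquad
\frac{\binom nk(k)_j}{\binom{n-2j}{k-j}\dim V_j}=\frac{j!\,(n-j+1)_j}{(m)_j}.$$
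Substituting Propositions \ref{prop:orth} and \ref{prop:Ypos}(i) into \eqref{eq:proj} proves (ii).

For (iii), we compute the monomial coefficients of $d_t\pnkj$. (When $t=0$, this recovers the classical expression in terms of Hahn polynomials.) Let $A=[1,k]$ and $B=[k+1,n]$. For $j\le l\le k$, define
$$G_l=\sum_M\ \prod_{(p,q)\in M}(x_p-x_q)\cdot e_{l-j}(\text{the other $n-2j$ variables}),$$
where $M$ runs over the $\binom kj(m)_j$ sets of $j$ disjoint pairs $(p,q)\in A\times B$. The polynomial $G_k$ is fixed by $K$, and it lies in $V_j$ by \eqref{eq:up}. Each of its summands contains $u$ with coefficient $1$, so $G_k=\binom kj(m)_j\pnkj$. The derivation $d$ annihilates antisymmetric factors, and in $n-2j$ variables it sends $e_h$ to $(n-2j-h+1)e_{h-1}$. It follows that $d_t\pnkj=0$ for $t>k-j$, and that
\begin{equation}\label{eq:dt}
d_t\pnkj=\frac{\binom{m-j+t}{t}}{2^t\binom kj(m)_j}\,G_{k-t}\qquad(0\le t\le k-j).
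\end{equation}

Let $J$ be a $j$-set with $|J\cap B|=s$. The monomial $x_J$ occurs in a summand of $G_j$ precisely when $M$ matches $J\cap B$ into $A\setminus J$ and matches $J\cap A$ into $B\setminus J$. Its coefficient in $G_j$ is therefore
$$(-1)^s(k-j+s)_s(m-s)_{j-s}=(m)_j\frac{(j-k-1)_s}{(m)_s}=(m)_j\sum_{i=0}^j(-1)^i\binom si\frac{(n+1-j)_i}{(m)_i}.$$
The last step is the Chu--Vandermonde identity $\sum_i(-1)^i\binom si(c)_i/(m)_i=(m-c)_s/(m)_s$, with $c=n+1-j$.

Now let $I$ be an $l$-set with $|I\cap B|=y$. As in \eqref{eq:up}, the coefficient of $x_I$ in $G_l$ is the sum of the coefficients of $x_J$ in $G_j$ over the $j$-subsets $J$ of $I$. Double counting gives
$$\sum_{J\subseteq I,\ |J|=j}\binom{|J\cap B|}{i}=\binom yi\binom{l-i}{j-i}.$$
Taking $l=k-t$ and using \eqref{eq:dt}, we find that the coefficient of $x_I$ in $d_t\pnkj$ is
$$\sum_{i=0}^j(-1)^i\binom yi\rho(i,t).$$
Every value $0\le y\le j$ occurs, because $j\le l\le k\le m$, and the matrix $\big(\binom yi\big)_{0\le y,i\le j}$ is unitriangular. So for an integer $D$, the polynomial $D\,d_t\pnkj$ has integer coefficients if and only if $D\rho(i,t)\in\Z$ for all $i$. Part (iii) follows from Lemma \ref{lem:lattice}.
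\end{proof}

\begin{exa}
Let $(n,k,j)=(5,2,1)$ and $b=(x_1-x_2)(x_4-x_5)$. Then $b=\iota_1(x_2-x_3)=\iota_4(x_1-x_2)$, and Example \ref{exa:three} gives
$$c_b=\frac53\left(\frac12\Big(\frac16+\frac1{12}+\frac1{20}\Big)+\frac4{20}\right)=\frac7{12}.$$
The numbers $\rho(i,t)$ are $1$, $5/6$, $3/4$ and $5/4$, so $D(5,2,1)=12$.
\end{exa}

\begin{cor}
The integer $D(n,k,j)$ divides $2^{k-j}\binom kj\lcm(1,\dots,n-k)$, and is less than $3^n$. When $j=k$, we have
$$D(n,k,k)=\frac{\lcm(n-2k+1,\,n-2k+2,\,\dots,\,n-k+1)}{n-k+1}.$$
\end{cor}

\begin{proof}
Let $m=n-k$. Every prime power dividing $\binom mi$ is at most $m$, so $\binom mi$ divides $\lcm(1,\dots,m)$. This proves the divisibility. We have $2^{k-j}\binom kj\le3^k$ by the binomial theorem, and $\lcm(1,\dots,m)<3^m$ by a theorem of Hanson \cite{hanson}. If $j=k$, then $t=0$ and $\rho(i,0)=(m+1)/(m+1-i)$. These numbers generate the same additive group as $(m+1)/\lcm(m+1-k,\dots,m+1)$, and this group contains $\rho(0,0)=1$.
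\end{proof}

\begin{rmk}
The prime number theorem gives $D(2k,k,k)=e^{(1+o(1))k}$, so exponential growth does occur. The corresponding value of $N$ is $(k!)^2$.
\end{rmk}

We end this section with the monomials. The sufficiency of the condition below, which says that $I$ is encoded by a reverse lattice word, is \cite[Theorem 4.8]{green}.

\begin{theorem}\label{thm:monomial}
A monomial $x_I\in\vnk$ is $\bnk$-positive if and only if $|I\cap Z|\le|Z|/2$ for every interval $Z=[s,n]$.
\end{theorem}

\begin{proof}
We prove necessity. Let $\sigma$ be the substitution $x_n\mapsto-x_n$, and let $\pi$ be the operator that averages over the permutations of $Z$. The map $\sigma$ permutes the positive $k$-roots, since $n$ can only be the larger index of a factor. If a positive $k$-root has an antisymmetric factor with both indices in $Z$, then $\pi$ annihilates it. Otherwise, the smaller index of each of its antisymmetric factors is less than $s$, and every permutation of $Z$ sends it to a positive $k$-root. By Theorem \ref{thm:green}, both $\sigma$ and $\pi$ preserve $\bnk$-positivity.

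Suppose that $x_I$ is $\bnk$-positive. The nonzero vector $\pi x_I$ is the average of an orbit of monomials, of which a proportion $|I\cap Z|/|Z|$ involve $x_n$. Hence
$$\pi\sigma\pi x_I=\Big(1-\frac{2|I\cap Z|}{|Z|}\Big)\pi x_I.$$
Both $\pi x_I$ and $\pi\sigma\pi x_I$ are $\bnk$-positive, so the scalar is nonnegative.
\end{proof}

\section{Other parabolic subgroups}\label{sec:other}

In this section, $W$ is an irreducible finite Weyl group, and $K$ is any standard parabolic subgroup, with longest element $w_K$. We do not assume that $(W,K)$ is a Gelfand pair. Let $C'_w=\sum_yP_{y,w}(1)\,y$ be the Kazhdan--Lusztig basis of $\R W$ \cite{kl}, and give $\R W$ the inner product for which $W$ is orthonormal.

The functions on $W/K$ form the left ideal $L=\R W\,C'_{w_K}$, in which $C'_{w_K}=\sum_{y\in K}y$ is the identity coset. This ideal has basis $\{C'_w:w\in X\}$, where $X$ is the set of longest left coset representatives. Let $\A$ be the dual basis of $L$. For $W=S_n$ and $K=S_1\times S_{n-1}$, it consists, up to a positive scalar, of $x_1-x_2,\dots,x_{n-1}-x_n$ and $x_n$. As before, a vector is \emph{dominant} if it pairs nonnegatively with $\A$; equivalently, it is a nonnegative combination of the $C'_w$.

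For an irreducible character $\chi$, let $E_\chi=\frac{\chi(1)}{|W|}\sum_w\chi(w)w$ be the corresponding central idempotent. If $\chi$ occurs in $L$, then $\chi(C'_{w_K})>0$, and the \emph{spherical function}
$$\Phi_\chi(wK)=\chi(wC'_{w_K})/\chi(C'_{w_K})$$
is a positive multiple of $E_\chi C'_{w_K}$. For a Gelfand pair, this is the usual spherical function.

We use the following known results, in which ``special'' is meant in the sense of Lusztig.
\begin{itemize}
\item[(P1)] The structure constants of the basis $\{C'_w\}$ are nonnegative; see \cite[1.1]{lusztig}.
\item[(P2)] A special representation has a basis in which every $C'_w$ acts by a nonnegative matrix. Indeed, \cite[1.3, Theorem 3.2]{lusztig} proves this for the standard basis elements $t_u$ of the asymptotic Hecke algebra, and the isomorphism of \cite[3.1]{lusztig} sends $C'_w$ to a nonnegative combination of the $t_u$.
\item[(P3)] Each left cell module contains a vector that lies in a special irreducible submodule and has strictly positive coordinates in the basis given by the $C'_w$. One may take the Perron--Frobenius eigenvector of $\sum_{w\in W}C'_w$; see \cite[\S5.2, \S6.3]{km}.
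\end{itemize}

\begin{theorem}\label{thm:special}
For an irreducible constituent $\chi$ of $L$, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\chi$ is special;
\item[{\rm(ii)}] $E_\chi v$ is $\A$-positive for every dominant $v\in L$;
\item[{\rm(iii)}] $\Phi_\chi$ is $\A$-positive.
\end{itemize}
\end{theorem}

\begin{proof}
Inversion in $W$ sends $C'_x$ to $C'_{x^{-1}}$. So for $x\in X$, the coefficients of $E_\chi C'_x$ in the basis $\A$ are
\begin{equation}\label{eq:trace}
\ip{E_\chi C'_x}{C'_y}=\frac{\chi(1)}{|W|}\,\chi(C'_yC'_{x^{-1}})\qquad(y\in X).
\end{equation}
If $\chi$ is special, these are nonnegative by (P1) and (P2), so (i) implies (ii). Taking $v=C'_{w_K}$ shows that (ii) implies (iii).

Assume (iii). Since $C'_yC'_{w_K}=|K|\,C'_y$ for $y\in X$, equation \eqref{eq:trace} shows that $\chi(C'_y)\ge0$ for all $y\in X$. Because $L$ is a left ideal, $X$ is a union of left cells and is closed downwards in the left preorder. Choose a left cell $\Gamma\subseteq X$ that is minimal subject to $\chi(C'_y)\ne0$ for some $y\in\Gamma$. This is possible because $\chi(C'_{w_K})>0$.

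The character $\chi$ vanishes on the left ideal spanned by the cells strictly below $\Gamma$, so it induces a linear functional $\bar\chi$ on the cell module of $\Gamma$. Its values on the basis are nonnegative and not all zero. If $\xi$ is the vector in (P3), it follows that $\bar\chi(\xi)>0$. We have $\xi=E_\psi\xi$ for some special character $\psi$. Since $\chi$ vanishes on $E_\psi\R W$ unless $\chi=\psi$, we conclude that $\chi$ is special.
\end{proof}

\begin{exa}
Every irreducible character of $S_n$ is special, so all spherical functions of all Young subgroups are $\A$-positive. By \eqref{eq:trace}, this case amounts to Haiman's theorem that the irreducible characters of $S_n$ are nonnegative on the $C'_w$ \cite{haiman}.

The same conclusion holds for the other simply laced minuscule pairs, because their constituents are special (see \cite[\S11.4, \S13.2]{carter}). These constituents are labelled by the bipartitions $\{(n-i),(i)\}$ for $(D_n,A_{n-1})$, and by $\{(n),\emptyset\}$, $\{(n-1),(1)\}$ and $\{(n-1,1),\emptyset\}$ for $(D_n,D_{n-1})$. They are $\phi_{1,0},\phi_{6,1},\phi_{20,2}$ for $(E_6,D_5)$, and $\phi_{1,0},\phi_{7,1},\phi_{27,2},\phi_{21,3}$ for $(E_7,E_6)$.

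Positivity fails for $W=\langle s,t\rangle$ of type $B_2$ and $K=\langle s\rangle$. The linear character with $\chi(s)=1$ and $\chi(t)=-1$ occurs in $L$, but $\chi(C'_{sts})=-2$.
\end{exa}

\section{Concluding remarks}

\subsection{Product formulas}
The sums in Theorem \ref{thm:main}(ii) do not in general factor into rational linear terms. For example, summing over the histories of $b=(x_{n-3}-x_{n-2})(x_{n-1}-x_n)$ shows that its coefficient in $\Phi(n,2,0)$ is
$$\frac14\binom{n-2}2+\frac14+\frac12\binom{n-3}2=\frac{3n^2-19n+32}{8}.$$

\subsection{Non-maximal Young subgroups}
The bases $\A$ and $\bnk$ differ even when $k=1$, where $\bnk$ spans the smaller cone. Theorem \ref{thm:special} is thus an analogue of Theorem \ref{thm:dominant} and does not contain it. We do not know whether there is a natural counterpart of this smaller cone for Young subgroups with three or more blocks.

\end{document}
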